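\documentclass[british,a4paper]{amsart}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Tt}{\mathcal{T}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Smooth varieties with one apparent quadruple point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth complex projective varieties with one apparent
quadruple point, in every dimension and codimension and with no hypothesis on
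their families of $4$-secant lines. There are three types of threefolds in
$\p^5$ and two types of sixfolds in $\p^9$. We also prove De Poi's conjecture
on first order congruences with smooth fundamental locus of codimension two,
and we show that a smooth variety with one apparent triple point has dimension
$2$, $4$, $8$ or $16$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\p^n$ be a smooth irreducible variety of codimension $c\ge2$, and
let $k\ge2$. A line not contained in $X$ is \emph{$k$-secant} if it meets $X$
in a scheme of length at least $k$. We say that $X$ has \emph{one apparent
$k$-tuple point} if a general point of $\p^n$ lies on exactly one $k$-secant
line. These lines then move in a \emph{first order congruence}, that is, an
irreducible $(n-1)$-dimensional family with one member through a general
point.

De Poi \cite[Theorem 0.1]{DP} classified these varieties under two
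hypotheses: that $c=2$, and that the family of all the $k$-secant lines is
irreducible. His main case is that of threefolds in $\p^5$, where $k=4$. He
conjectured that his list contains every first order congruence whose pure
fundamental locus is a smooth variety of codimension two.

In higher codimension, the closest work known to us is that of Peskine
\cite{Pe}. He considers Cohen--Macaulay congruences whose fundamental
\emph{scheme} is smooth. This is much stronger than the smoothness of $X$:
already the twisted cubic and the Bordiga surface fail it. For $k=3$ he
obtains the projected Severi varieties, by Zak's theorem \cite{Za}. For $k=4$
he gives two examples, the Palatini scroll and a sixfold of $\p^9$ studied
further in \cite{DFMR}, and he observes that Hartshorne's conjecture on
complete intersections would leave only $n=5$ and $n=9$.

Here we remove both of De Poi's hypotheses for quadruple points, without
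assuming Hartshorne's conjecture.

In Section~\ref{sec:gen} we show that the blow-up of $\p^n$ along $X$ is a
$\p^1$-bundle outside a set of codimension two, whatever other components the
family of $k$-secant lines may have. From this we obtain a formula for the
canonical class of $X$, and its postulation in degrees less than $k$.
Section~\ref{sec:ex} describes the two families of sixfolds. In
Section~\ref{sec:mult} we give the multiple point formulae that we need, and
divisibility properties of Chern classes which come from the theorems of
Barth--Larsen, Bott and Adams. The classification is carried out in
Section~\ref{sec:four}; large codimension is excluded by a $3$-adic argument.
The result is the following, where $d$ is the degree and $\pi$ the sectional
genus.

\begin{thm}\label{thm:four}
A smooth variety $X\subset\p^n$ of codimension at least two has one apparent
quadruple point if and only if it is one of the following:
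\begin{enumerate}
\item for $n=5$, a threefold which is
\begin{enumerate}
\item a Palatini scroll, with $d=7$, $\pi=4$;
\item a scroll over a $K3$ surface, with $d=9$, $\pi=8$;
\item linked to a Bordiga threefold by two quartics, with $d=10$, $\pi=11$;
\end{enumerate}
\item for $n=9$, a sixfold which is
\begin{enumerate}
\item the Peskine variety of an alternating $3$-form in ten variables, with
$d=15$ (see Subsection~\textup{\ref{ssec:pesk}});
\item defined by the $8\times8$ Pfaffians of a $9\times9$ skew-symmetric
matrix of linear forms, with $d=30$ (see
Subsection~\textup{\ref{ssec:pf}}).
\end{enumerate}
\end{enumerate}
\end{thm}

In codimension two we obtain the complete statement for every $k$.

\begin{thm}\label{thm:two}
For a smooth variety $X\subset\p^n$ of codimension two, $n\ge3$, the following
are equivalent:
\begin{enumerate}
\item $X$ has one apparent $(n-1)$-tuple point;
\item the general line of some first order congruence is $(n-1)$-secant
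to $X$;
\item $X$ is a twisted cubic, a projected Veronese surface, a Bordiga surface,
or one of the threefolds of Theorem~\textup{\ref{thm:four}}.
\end{enumerate}
\end{thm}

The general line of a first order congruence meets the fundamental locus in
length $n-1$ \cite[Proposition 1.1]{DP}, so De Poi's conjecture follows.
Finally, in Section~\ref{sec:three}, a $2$-adic argument extends the
restriction on the dimension of a Severi variety to all the varieties with one
apparent triple point, including the linearly normal ones.

\begin{thm}\label{thm:three}
A smooth variety of codimension at least two with one apparent triple point
has dimension $2$, $4$, $8$ or $16$.
\end{thm}

The projected Severi varieties show that the four values occur \cite{IM,Pe}.
For triple points we do not obtain a full classification; what is left open is
stated at the end of the article.

\section{Notation and general results}\label{sec:gen}

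The ground field is $\mathbb C$, and varieties are irreducible. Throughout,
$X\subset\p^n$ is smooth, of degree $d$ and codimension $c=m+1\ge2$, with
normal bundle $\N$ and hyperplane class $H$. The self-intersection formula
gives $c_c(\N)=dH^c$. By the Barth--Larsen theorem \cite{Lar}, the restriction
$H^i(\p^n,\Z)\to H^i(X,\Z)$ is bijective for $i\le2\dim X-n$.

For a general point $P\in\p^n$, let $X_j$ be the scheme of the ordered
$j$-tuples $(x_1,\dotsc,x_j)$ on a line through $P$ such that the divisor
$x_1+\dotsb+x_j$ of that line is contained in $X$. Thus $X_0=\p^{n-1}$ and
$X_1=X$. We shall use the Aligned Ordered Hilbert Scheme Theorem of Gruson and
Peskine in the following form.

\begin{thm}[\cite{GP}]\label{thm:gp}
$X_j$ is empty or smooth of pure dimension $n-1-jm$. The locus where two of
the $x_i$ coincide has smaller dimension.
\end{thm}

So, if $X$ has one apparent $k$-tuple point, then
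\begin{equation}\label{eq:dim}
n=km+1,\qquad \dim X=(k-1)m,
\end{equation}
and $X_k$ consists of $k!$ reduced points.

In the rest of this section we assume only that \eqref{eq:dim} holds and that
$B$ is a first order congruence whose general line is $k$-secant to $X$. Let
$Y$ be the blow-up of $\p^n$ along $X$, let $E$ be the exceptional divisor,
and put $D=kH-E$. Let $\varphi\colon Y\dashrightarrow B$ send a general point
to the line of $B$ through it. In Pl\"ucker coordinates $\varphi$ is given by
a linear system without fixed components; call $W$ its base locus. We regard
$U=Y\setminus(E\cup W)$ as an open subset of $\p^n$, where its complement has
codimension at least two. The strict transform of a line $L\not\subset X$ is
denoted by $\tilde L$.

\begin{lem}\label{lem:fib}
The linear system defining $\varphi$ is contained in $|hD|$ for an integer
$h\ge1$. Moreover, for every $P\in U$:
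\begin{enumerate}
\item $L_P:=\varphi(P)$ is the only $k$-secant line through $P$, it meets $X$
in length exactly $k$, and $\tilde L_P\cap W=\emptyset$;
\item the normal bundle of $\tilde L_P$ in $Y$ is trivial;
\item if $L_P$ is a limit value of $\varphi$ at $y\in Y$, then
$y\in\tilde L_P$.
\end{enumerate}
In particular $X$ has one apparent $k$-tuple point.
\end{lem}

\begin{proof}
A general $L\in B$ meets $X$ in exactly $k$ points, by Theorem~\ref{thm:gp}.
The curves $\tilde L$ cover $Y$ and $-K_Y\cdot\tilde L=n+1-km=2$. So
$\tilde L$ is free with trivial normal bundle, and $B$ contains all its small
deformations. Hence a general $\tilde L$ misses $W$ \cite[II.3.7]{Ko}. It is
contracted by $\varphi$, so the class of the linear system has degree zero on
it and is a multiple $hD$.

The line $L_P$ contains $P$, and it is $k$-secant by semicontinuity. Let $L$
be any $k$-secant line through $P$. Then $D\cdot\tilde L\le0$ and
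$\tilde L\not\subset W$. Therefore $D\cdot\tilde L=0$, the curve $\tilde L$
misses $W$, and $\varphi$ is constant on it. The constant value is a line
containing every point of $L$, so $L=L_P$. This proves (1).

Let $T\subset U$ be a small neighbourhood of $P$ in a hyperplane transversal
to $L_P$. The lines $L_Q$, $Q\in T$, form a $\p^1$-bundle over $T$. In it the
inverse image of $X$ has constant length $k$ over $T$, so it is a Cartier
divisor, and the bundle maps to $Y$. The map is injective by (1). An injective
holomorphic map between manifolds of the same dimension is an open embedding,
whence (2). A line of $B$ close to $L_P$ meets $T$, so it is one of the $L_Q$,
with $Q$ close to $P$; this gives (3).
\end{proof}

The letter $h$ will keep this meaning. As a first consequence, the degree
bound of \cite[Theorem 1.2]{DP} holds in our setting.

\begin{cor}\label{cor:deg}
If $c=2$, then $d<k^2$.
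\end{cor}

\begin{proof}
On the strict transform of a general plane, $\varphi$ is generically finite
and its linear system has no fixed curve. Hence
$0<(hD)^2H^{n-2}=h^2(k^2-d)$.
\end{proof}

\begin{prop}\label{prop:gamma}
If $c_1(\N)=\gamma H$, then $2\gamma(kh-1)=(n+1)h+k(c+1)(kh-2)$. In particular
\begin{align}
3\gamma&=6c+4-\frac{3c+5}{3h-1}&&\text{if }k=3,\label{eq:g3}\\
4\gamma&=10c+7-\frac{6c+9}{4h-1}&&\text{if }k=4.\label{eq:g4}
\end{align}
\end{prop}

\begin{proof}
A general line $\ell$ lies in $U$. The curves $\tilde L_P$, $P\in\ell$, form a
ruled surface $R\to\ell$ with a morphism $f\colon R\to Y$. By
Lemma~\ref{lem:fib}, the bundle $f^*\Tt_Y/\Tt_{R/\ell}$ is trivial on every
fibre, so it comes from $\ell$. Since $K_{R/\ell}^2=0$, we get
$f^*\ch_2(\Tt_Y)=0$. On the other hand, by the formula for a blow-up
\cite[Lemma 5.1]{dJS},
\[
2\ch_2(\Tt_Y)=(n+1)H^2+(c+1)E^2-2\gamma HE.
\]
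On $R$ we have $H^2=kh$, the degree of $\varphi|_\ell$. The class $D$ is
numerically equal to $k$ fibres, because it has degree $0$ on the fibres and
degree $k$ on the section $\ell$. Thus $HE=k(kh-1)$ and $E^2=k^2(kh-2)$, and
we substitute.
\end{proof}

The exceptional case of the next statement is the one found by Peskine
\cite[Theorem 3.2]{Pe}.

\begin{prop}\label{prop:norm}
Let $k\ge3$ and $t\le k-1$. The restriction
$H^0(\OO_{\p^n}(t))\to H^0(\OO_X(t))$ is injective. It is bijective unless
$h=1$ and $t=k-2$, and in that case its cokernel has dimension one.
\end{prop}

\begin{proof}
A form of degree $t<k$ vanishing on $X$ vanishes on every $L_P$, so it is
zero.

Let $s\in H^0(\OO_X(k-1))$. On each $L_P$ there is a unique form of degree
$k-1$ which agrees with $s$ on $L_P\cap X$. These schemes form a flat family,
so evaluation at $P$ defines a section of $\OO(k-1)$ on $U$. It extends to a
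form $F$ on $\p^n$. As $L_Q=L_P$ for $Q\in L_P\cap U$, the restriction of $F$
to $L_P$ is the interpolating form. The curves $\tilde L_P$ fill an open
subset of $Y$ which meets $E$, so $F|_X=s$.

Let $s\in H^0(\OO_X(k-2))$, and let $z_0,\dotsc,z_n$ be the coordinates. Write
$z_is=F_i|_X$ and $G_{ij}=z_iF_j-z_jF_i$. The section $s$ comes from $\p^n$
exactly when all the $G_{ij}$ are zero. If $\sum a_iz_i$ vanishes on $L_P$,
then $\sum a_iF_i$ vanishes on $L_P\cap X$, hence on $L_P$. So $(G_{ij}(P))$
is proportional to the Pl\"ucker vector of $L_P$. The $G_{ij}$ have degree
$k$, while the coprime forms defining $\varphi$ have degree $kh$. Therefore
the cokernel is zero if $h>1$, and has dimension at most one if $h=1$.
Conversely, let $h=1$. Since $P\in L_P$, the Koszul complex shows that the
forms defining $\varphi$ can be written as $z_iF_j-z_jF_i$. They vanish on
$X$, so the $F_i/z_i$ glue to a section which does not come from $\p^n$.

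For $t<k-2$ we use descending induction. Given $s\in H^0(\OO_X(t))$, there are
independent linear forms $z,z'$ with $zs=F|_X$ and $z's=F'|_X$. The form
$zF'-z'F$ has degree less than $k$ and vanishes on $X$, so it is zero. Hence
$z$ divides $F$, and $s$ comes from $\p^n$.
\end{proof}

\section{Two examples of codimension three}\label{sec:ex}

Both examples are known varieties, defined by the $8\times8$ Pfaffians of a
skew-symmetric map between bundles of rank nine on $\p^9$. Rank at most four
is a condition of codimension ten, so for a general map they are smooth
sixfolds. We check that every smooth sixfold of either kind has one apparent
quadruple point.

\subsection{Alternating $3$-forms}\label{ssec:pesk}
Let $\p^9=\p(V)$. A form $\omega\in\wedge^3V^*=H^0(\Omega^2_{\p^9}(3))$
defines a skew-symmetric map $\Tt_{\p^9}(-2)\to\Omega_{\p^9}(1)$. Its Pfaffian
scheme $X$ is the \emph{Peskine variety} of $\omega$ \cite{Pe,DFMR}. When $X$
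has codimension three, it has the resolution \cite{BE}
\begin{equation}\label{eq:pesk}
0\to\OO_{\p^9}(-4)\to\Tt_{\p^9}(-2)\to\Omega_{\p^9}(1)\to\II_X(3)\to0.
\end{equation}
For $P\notin X$, the kernel of $\omega(P,\cdot,\cdot)$ is a line $L$ through
$P$, and every point of $L\setminus X$ gives the same kernel. So these lines
form a first order congruence. The first map in \eqref{eq:pesk}, followed by
$\Tt_{\p^9}(-2)\subset\wedge^2V\otimes\OO$, expresses the Pl\"ucker
coordinates of $L$ by quartics which generate $\II_X$. These quartics are
proportional on $L$, so $L$ is $4$-secant, and Lemma~\ref{lem:fib} applies.

\subsection{Skew-symmetric matrices with linear entries}\label{ssec:pf}
Let $X$ be defined by the Pfaffians $f_1,\dotsc,f_9$ of a $9\times9$
skew-symmetric matrix $M$ of linear forms. For $P\notin X$, the vector
$v=(f_i(P))$ spans $\ker M(P)$. Since ${}^tvMv=0$, the linear space
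$\Lambda=\{Q\mid M(Q)v=0\}$ is defined by at most eight equations. The
quartics $f_i$ are proportional on a line through $P$ if and only if that line
lies in $\Lambda$. So the $4$-secant lines through $P$ are the lines of
$\Lambda$ through $P$. There is at least one, and for general $P$ there are
finitely many by Theorem~\ref{thm:gp}. Hence there is exactly one.

\section{Multiple point formulae and Chern classes}\label{sec:mult}

Let $g_j\colon X_{j+1}\to X_j$ forget the last point, and let
$x_i\colon X_j\to X$ be the projections. All the classes $x_i^*H$ equal the
pull-back of the hyperplane class of $X_0$, which we also call $H$. We put
$\deg X_j=\int_{X_j}H^{\dim X_j}$. The following formula is an instance of
Kleiman's method of iteration \cite{Kl}.

\begin{prop}\label{prop:iter}
For $j\ge1$,
\[
(g_j)_*1=dH^m-\sum_{i=1}^jx_i^*c_m\bigl(\N(1-i)-\OO(1)\bigr).
\]
\end{prop}

\begin{proof}
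$\p^n\setminus\{P\}$ is the total space of $\OO(1)$ over $X_0$. Let $T_j$ be
its pull-back to $X_{j-1}$. The points $x_1,\dotsc,x_{j-1}$ give sections of
$T_j$, each a divisor of class $H$. The ideal of the inverse image of $X$ in
$T_j$ is the product of their ideals and the ideal of $X_j$. Since $X_j$ is
smooth of codimension $c$ in $T_j$, its normal bundle is $x_j^*\N(1-j)$. So
the virtual normal bundle of $g_{j-1}$ is $\nu=x_j^*\N(1-j)-\OO(1)$.

The scheme $X_{j+1}$ is residual to the diagonal in $X_j\times_{X_{j-1}}X_j$.
Thus it is the double point scheme of $g_{j-1}$, and it has the expected
dimension. The double point formula \cite[Theorem 9.3]{Fu} gives
$(g_j)_*1=g_{j-1}^*(g_{j-1})_*1-c_m(\nu)$. We conclude by induction, starting
from $(g_0)_*1=dH^m$.
\end{proof}

Suppose that $c_i(\N)=\gamma_iH^i$ for $i<m$. Choose $\gamma_m\in\Q$, put
$\gamma_c=d$, and define
\begin{equation}\label{eq:e}
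\alpha=c_m(\N)-\gamma_mH^m,\qquad
e(t)=\sum_{i=0}^c\gamma_i(-t)^{c-i}=\prod_{i=1}^c(\rho_i-t).
\end{equation}
Expanding, we find $c_m(\N(-i)-\OO(1))=(e(i)-e(i+1))H^m+\alpha$. Since
$e(0)=d$, the proposition becomes
\begin{equation}\label{eq:iter}
(g_j)_*1=e(j)H^m-\sum_{i=1}^jx_i^*\alpha .
\end{equation}
For $\alpha=0$ this gives $\deg X_j=e(0)\dotsm e(j-1)$, a product formula
which goes back to Ran \cite{Ra}.

To control $\alpha$ we use topological $K$-theory. Write $p_r=r!\ch_r$ for the
Newton classes, and $\sigma(r)$ for the sum of the binary digits of $r$.

\begin{lem}\label{lem:K}
Suppose that $H^{2i}(X,\Z)=\Z H^i$ for $i<s$. The class of a vector bundle on
$X$ can be written as $\sum_ja_j\OO(j)+\xi$, with $a_j\in\Z$, in such a way
that:
\begin{enumerate}
\item $c_i(\xi)=0$ for $0<i<s$, and $c_s(\xi)$ is divisible by $(s-1)!$;
\item modulo torsion, $p_r(\xi)$ is divisible by $2^{s-\sigma(r)}$ whenever
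$\sigma(r)\le s$.
\end{enumerate}
\end{lem}

\begin{proof}
The graded pieces of the skeletal filtration of $K^0(X)$ are subquotients of
the groups $H^{2i}(X,\Z)$. For $i<s$ they are generated by $(\OO(1)-1)^i$.
Subtracting multiples of these classes, we reach a class $\xi$ which is
trivial on the $(2s-1)$-skeleton. It comes from the quotient of $X$ by that
skeleton, which is $(2s-1)$-connected. Now (1) is Bott's divisibility theorem
\cite{Bo}. By Adams' theorem \cite{Ad}, on such a space the class
$\prod_qq^{\lfloor(r-s)/(q-1)\rfloor}\cdot\ch_r(\xi)$ is integral for
$r\ge s$, the product being over the primes. The exponent of $2$ in $r!$ is
$r-\sigma(r)$, and (2) follows.
\end{proof}

We shall also use a consequence of Newton's identities: if all the Chern
classes $c_i$, $i>0$, are divisible by a prime $q$, then
\begin{equation}\label{eq:newton}
p_r\equiv(-1)^{r-1}rc_r\pmod{q^2}.
\end{equation}

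\section{The classification}\label{sec:four}

\subsection{Codimension two}
In low degree we rely on the following part of De Poi's work. It is obtained
by applying the triple and quadruple point formulae to the known lists of
varieties of low degree, and the irreducibility hypothesis plays no role
in it.

\begin{prop}[{\cite[proof of Theorem 0.1]{DP}}]\label{prop:low}
The smooth surfaces of $\p^4$ of degree at most $8$ with one apparent triple
point are the projected Veronese surfaces and the Bordiga surfaces. The smooth
threefolds of $\p^5$ of degree at most $10$ with one apparent quadruple point
are those of Theorem~\textup{\ref{thm:four}(1)}.
\end{prop}

The numerical relation in the next proof is that of \cite[Lemma 4.1]{DP}. The
point is that it holds for an arbitrary family of $4$-secant lines.

\begin{prop}\label{prop:three}
A smooth threefold $X\subset\p^5$ with one apparent quadruple point has degree
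at most $10$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:deg} we have to exclude $11\le d\le15$. Let $S$ be a
general hyperplane section and $\chi=\chi(\OO_S)$. A smooth scroll surface in
$\p^4$ has degree at most five \cite{Lan}, so $S$ is not covered by lines.
Hence only finitely many lines of $X$ pass through a general point $x\in X$.

The components of $\p^5\setminus U$ have dimension at most three, so $X$ is
the only one containing $x$. Thus a line through $x$ either lies in $X$ or
meets $U$. In particular, every $4$-secant line through $x$ is some $L_P$.

The fibre $E_x\cong\p^1$ of $E$ misses $W$. Indeed, at a point of $E_x\cap W$
the map $\varphi$ would have infinitely many limit values, by Zariski's Main
Theorem. They would be lines through $x$ which do not meet $U$, by
Lemma~\ref{lem:fib}, and so they would lie in $X$. By the same lemma
$\varphi|_{E_x}$ is birational onto its image. As $D\cdot E_x=1$, the
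$4$-secant lines through $x$ form a cone of degree $h$. Therefore a general
point of $S$ lies on exactly $h$ of the $4$-secant lines of $S$.

The $4$-secant lines meeting a general line $\ell\subset U$ are the $L_P$,
$P\in\ell$. They form a scroll of degree $4h$, which a general hyperplane
through $\ell$ cuts in $\ell$ and $4h-1$ rulings. Therefore a general line of
$\p^4$ meets exactly $4h-1$ of the $4$-secant lines of $S$.

All the lines just counted are general in $B$. So both counts are transversal,
by Theorem~\ref{thm:gp}, generic smoothness and Bertini's theorem. The first
number is then given by the triple point formula for the inner projection of
$S$, and the second by Le Barz's formula \cite{LB}; see
\cite[Proposition 3.2 and proof of Lemma 4.1]{DP}. Explicitly,
\begin{align*}
h&=\tfrac16(d^3-9d^2+32d-60)-(d-4)\pi+2\chi,\\
4h-1&=\tfrac18(d^4-10d^3+35d^2-66d+96)
+\tfrac12\pi(\pi-2d^2+14d-25)+(2d-9)\chi.
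\end{align*}
Eliminating $h$ gives the following equations and congruences:
\[
\begin{array}{c|l|l}
d&\text{equation}&\text{consequence}\\ \hline
11&\pi^2-57\pi+524+10\chi=0&(\pi-1)^2\equiv2\pmod 5\\
12&\pi^2-81\pi+944+14\chi=0&(\pi-2)^2\equiv5\pmod 7\\
13&\pi^2-109\pi+1562+18\chi=0&(\pi+1)^2\equiv2\pmod 3\\
14&\pi^2-141\pi+2430+22\chi=0&(\pi+1)^2\equiv2\pmod{11}\\
15&\pi^2-177\pi+3606+26\chi=0&(\pi-4)^2\equiv11\pmod{13}
\end{array}
\]
In each row the residue on the right is not a square.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:two}}]
Here $m=1$ and $k=n-1$. Conditions (1) and (2) are equivalent by
Lemma~\ref{lem:fib}, and (3) implies them by \cite[Theorem 0.1]{DP}. Assume
(1). For $n=3$ the curve $X$ is non-degenerate with $d<4$, so it is a twisted
cubic. For $n=4$ and $n=5$ we apply Corollary~\ref{cor:deg} and
Propositions~\ref{prop:low} and~\ref{prop:three}.

Let $n\ge6$. By Barth--Larsen we may take $\alpha=0$ in \eqref{eq:e}, and $e$
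is a monic quadratic polynomial with integer coefficients. By \eqref{eq:iter},
the integers $e(0),\dotsc,e(k-1)$ are positive with product $k!$. The finite
map $X_{k-1}\to X_0$ has $k!$ points over the $k$-secant line, so
$\deg X_{k-1}\ge k!$ and $e(k-1)=1$. As $e(k-2)\ge1$, we get
$e(k-1-i)\ge i^2-i+1$ for $i\ge0$. Hence
$k!\ge1\cdot1\cdot3\cdot7\cdot13\dotsm(k^2-3k+3)$, which is false for
$k\ge5$.
\end{proof}

\subsection{Codimensions three and four}
Until the end of this section $X$ has one apparent quadruple point and
$m\ge2$. Then $\dim X=3m$, and the Barth--Larsen theorem applies in degrees up
to $2m-1$. So $c_1(\N)=\gamma H$ with $\gamma\in\Z$, and $4h-1$ divides $6c+9$
by \eqref{eq:g4}. We shall need these solutions:
\begin{equation}\label{eq:table}
\begin{array}{c|l}
c&(h,\gamma)\\ \hline
3&(1,7),\ (7,9)\\
4&(1,9),\ (3,11)\\
6&(1,13),\ (4,16)\\
9&(1,19),\ (2,22),\ (16,24)
\end{array}
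\end{equation}

For $c=3,4$ we see that $K_X=(\gamma-n-1)H$ is negative. By Kodaira vanishing,
$H^i(\OO_X(t))=0$ for $0<i<3m$ and all $t$, and the ring
$A=\bigoplus_tH^0(\OO_X(t))$ is Gorenstein. Its Hilbert series is
$b(z)/(1-z)^{3m+1}$, where $b(z)=\sum b_iz^i$ is palindromic of degree
$\gamma-c$ and $b(1)=d$. By Proposition~\ref{prop:norm},
\begin{equation}\label{eq:b}
b(z)\equiv(1-z)^{-c}+\varepsilon z^2(1-z)^{3m+1}\pmod{z^4},
\end{equation}
where $\varepsilon=1$ if $h=1$, and $\varepsilon=0$ otherwise.

\begin{prop}\label{prop:c3}
If $c=3$, then $X$ is one of the sixfolds of Section~\textup{\ref{sec:ex}}.
\end{prop}

\begin{proof}
Suppose that $(h,\gamma)=(7,9)$. Then $b=(1,3,6,10,6,3,1)$ and $d=30$. Let
$\bar A$ be the quotient of $A$ by seven general linear forms. It is
Gorenstein with socle in degree six, and in degrees at most three it agrees
with a polynomial ring in three variables. For $4\le t\le6$, an element of
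$\bar A_{6-t}$ orthogonal to $\bar A_1\bar A_{t-1}$ is annihilated by
$\bar A_1$, so it is zero. Hence $\bar A$, and therefore $A$, is generated in
degree one. Thus $X$ is arithmetically Gorenstein.

By \cite{BE}, its ideal is minimally generated by the submaximal Pfaffians of
a skew-symmetric matrix of odd size. If the generators have degrees $a_i$, the
entries have degrees $9-a_i-a_j$. We know that $a_i\ge4$, and every row has a
non-zero entry of positive degree. So all the $a_i$ equal four, the entries
are linear, and the size is nine.

Suppose that $(h,\gamma)=(1,7)$. Then $b=(1,3,7,3,1)$, $d=15$ and
$\omega_X=\OO_X(-3)$. A generator of
$\operatorname{Ext}^2(\II_X,\OO_{\p^9}(-7))=H^0(\omega_X(3))$ defines a
triangle
\[
\OO_{\p^9}(-7)[1]\to C\to\II_X\to\OO_{\p^9}(-7)[2]
\]
in the derived category. For $-6\le t\le3$, the induced map
$H^7(\II_X(t))\to H^9(\OO_{\p^9}(t-7))$ is dual to the restriction
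$H^0(\OO_{\p^9}(-3-t))\to H^0(\OO_X(-3-t))$. By Proposition~\ref{prop:norm},
the only non-zero hypercohomology groups of $C(t)$ in this range are
$H^1(C(2))$ and $H^7(C(-5))$, both of dimension one. So Beilinson's spectral
sequence \cite{Be} for $C(3)$, with
$E_1^{-j,q}=H^q(C(3-j))\otimes\Omega^j_{\p^9}(j)$, has two terms. It gives
\[
0\to\OO_{\p^9}(-4)\to\Omega^8_{\p^9}(8)\to\Omega_{\p^9}(1)\to\II_X(3)\to0.
\]
Now $\Omega^8_{\p^9}(8)=\Tt_{\p^9}(-2)$, and the middle map is skew-symmetric
because $H^0(S^2\Omega_{\p^9}(3))=0$. So it is given by a $3$-form. Its rank
drops below eight exactly on $X$, and by comparison with \eqref{eq:pesk} its
Pfaffian scheme is $X$.
\end{proof}

\begin{prop}\label{prop:c4}
The case $c=4$ does not occur.
\end{prop}

\begin{proof}
If $(h,\gamma)=(1,9)$, then $b$ is palindromic of degree five, whereas
\eqref{eq:b} gives $b_2=11$ and $b_3=10$.

If $(h,\gamma)=(3,11)$, then $b=(1,4,10,20,20,10,4,1)$ and $d=70$. By
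Barth--Larsen, $p_2(\N)=\tau H^2$ with $\tau\in\Z$. Riemann--Roch for the
embedding of $X$ gives
\[
\frac1{70}\sum_ib_i\exp(-iH)\equiv\frac{\td(\OO(1))^4}{\td(\N)}\pmod{H^3}.
\]
Comparing the quadratic terms of the logarithms, we obtain
\[
\tau-4=\frac{12}{70}\sum_ib_i\Bigl(i-\frac72\Bigr)^2=\frac{111}5,
\]
which is absurd.
\end{proof}

\subsection{Higher codimension}

\begin{prop}\label{prop:c5}
The case $c\ge5$ does not occur.
\end{prop}

\begin{proof}
We use the notation \eqref{eq:e}, and $v_3$ is the $3$-adic valuation. By
\eqref{eq:iter} and the symmetry of the $x_i$, for any choice of $\gamma_m$ we
have
\begin{equation}\label{eq:24}
24=e(3)\int_X\bigl(e(1)H^m-\alpha\bigr)\bigl(e(2)H^m-2\alpha\bigr)H^m
-3\int_{X_3}x_1^*\alpha .
\end{equation}

\emph{Step 1: $3\nmid d$.} By Lemma~\ref{lem:K} with $s=m$, we can choose
$\gamma_m\in\Z$ so that $\alpha$ is divisible by $(m-1)!$, and hence by $3$.
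The last term of \eqref{eq:24} is then divisible by $9$. Modulo $3$ we have
$e(3)\equiv d$, and the first integral is congruent to $de(1)e(2)$. So
$3\mid d$ would give $9\mid24$.

We may therefore change $\gamma_m$ by an element of $3\Z_{(3)}$ so that
$\alpha H^{2m}=0$. The class $\alpha$ is still divisible by $3$ in
$H^{2m}(X,\Z_{(3)})$. We keep this choice in Steps 2--4. Now \eqref{eq:24}
gives $24\equiv de(1)e(2)e(3)\pmod9$. So there is $j\in\{1,2\}$ with
\begin{equation}\label{eq:val}
v_3(e(j))=1,\qquad v_3(e(3-j))=0.
\end{equation}

\emph{Step 2: $e(j+t)$ is an Eisenstein polynomial at $3$.} Apply the total
Steenrod power modulo $3$ to $c_c(\N)=dH^c$. By the splitting principle,
\[
H^c\prod_i(1+\rho_i^2H^2)=H^c(1+H^2)^c\quad\text{in }H^*(X,\F_3).
\]
Since $H^{3m}\ne0$ in this ring, the $i$-th elementary symmetric function of
$\rho_1^2,\dotsc,\rho_c^2$ is congruent to $\binom ci$ for $2i\le2m-1$, that
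is, for $i\le c-2$. The same holds for $i=c$, as $d^2\equiv1$. So
$\prod_i(t-\rho_i^2)-(t-1)^c$ is a scalar multiple of $t$ modulo $3$. It
vanishes at $t=1$, because $e(1)e(-1)\equiv0$, so it is zero. Thus every root
of $e$ modulo $3$ is $\pm1$, and by \eqref{eq:val} they all equal $j$. The
claim follows.

Hence $\lambda=\rho_1-j$ is a uniformiser of a totally ramified extension $K$
of $\Q_3$ of degree $c$, with ring of integers $\Z_3[\lambda]$. Let $\Tr$ be
the trace from $K$ to $\Q_3$.

\emph{Step 3: $\Tr f(\lambda)\in\Z_3$ for every integer-valued polynomial $f$
of degree at most $2c-3$.} This is a version of Schwarzenberger's conditions
\cite[Appendix One]{Hi}. Let $X'$ be a general linear section of $X$ of
dimension $2m-1=2c-3$, and let $u\colon X'\to\p^{2c-3}$ be a finite linear
projection. Its virtual tangent bundle is $\OO(1)^{\oplus c}-\N$. On $X'$ we
have $\alpha^2=0$, and $u_*\alpha=0$. Therefore Grothendieck--Riemann--Roch
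gives
\[
\ch\bigl(u_*\N(-j)\bigr)=\ch(u_*\OO_{X'})\sum_i\exp\bigl((\rho_i-j)H\bigr).
\]
Both Chern characters belong to $\Z[y]/(y^{2c-2})$, where $y=\exp(H)-1$. The
one on the right has constant term $d$, so it is invertible over $\Z_3$. Thus
the coefficients $\Tr\binom\lambda r$ of $\sum_i(1+y)^{\rho_i-j}$ lie in
$\Z_3$ for $r\le2c-3$, as required.

\emph{Step 4: $c=6$ or $c=9$.} By \eqref{eq:newton}, $\Tr\lambda^r$ is
divisible by $9$ if $r>c$ or if $r$ is a positive multiple of $3$, while
$v_3(\Tr\lambda^c)=1$ if $3\nmid c$. Suppose that $3\nmid c$, and put
\[
f(t)=t^a\Bigl(\frac{t^3-t}3\Bigr)^2,\qquad
a=\begin{cases}c-2&\text{if }c\equiv1\pmod3,\\
c-4&\text{if }c\equiv2\pmod3.\end{cases}
\]
Since $c\ge7$ in the first case and $c\ge5$ in the second, $\deg f\le2c-3$. In
\[
9\Tr f(\lambda)=\Tr\lambda^{a+2}-2\Tr\lambda^{a+4}+\Tr\lambda^{a+6}
\]
exactly one term is not divisible by $9$. This contradicts Step 3.

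So $3\mid c$. Normalise the valuation $v$ of $K$ by $v(\lambda)=1$. Step 3,
applied to $t^i\binom t{c-2}$ for $0\le i\le c-1$, shows that
$\binom\lambda{c-2}$ lies in the inverse different. The different has
valuation at most $c-1+c\,v_3(c)$ \cite[III, \S6]{Se}, and
\[
v\biggl(\binom\lambda{c-2}\biggr)=\frac c3-c\,v_3\bigl((c-2)!\bigr).
\]
Hence $v_3((c-2)!)\le v_3(c)+1$. But for $c\ge12$ we have
$v_3((c-2)!)\ge c/3\ge v_3(c)+2$.

\emph{Step 5: conclusion.} By Step 2, $\gamma\equiv cj\equiv0\pmod3$. In
\eqref{eq:table} this leaves only $c=9$, $\gamma=24$. Return to the integer
$\gamma_m$ of Step 1, for which $\alpha$ is divisible by $7!$. By
\eqref{eq:24}, none of $e(0),\dotsc,e(3)$ is divisible by $5$. Modulo $5$ we
have $c_9(\N(-t))=e(t)H^9$. Applying the first Steenrod power, we get
$\sum_i(\rho_i-t)^4\equiv9\pmod5$ for $t=0,1,2,3$. So the polynomial
$\sum_i(\rho_i-t)^4-9(4-t)^4$, of degree at most three, has four zeros in
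$\F_5$ and vanishes identically. Its cubic term gives
$\gamma\equiv36\pmod5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:four}}]
If $X$ has one apparent quadruple point, then $n=4c-3$ by \eqref{eq:dim}. For
$c=2$ we apply Theorem~\ref{thm:two}, and for $c\ge3$
Propositions~\ref{prop:c3}, \ref{prop:c4} and~\ref{prop:c5}. The converse
follows from Proposition~\ref{prop:low} and Section~\ref{sec:ex}.
\end{proof}

\section{Varieties with one apparent triple point}\label{sec:three}

Let $X$ have one apparent triple point, so that $\dim X=2m$ and $n=3m+1$.
Assume that $m\ge3$. The Barth--Larsen theorem applies in degrees up to $m-1$.
In this section $c_i$ and $p_i$ are the Chern and Newton classes of $\N(-1)$.
We have $c_1=gH$, where $g=\gamma-c$ is an integer. Put
$\mu=(g_1)_*1\in H^{2m}(X,\Z)$. By Proposition~\ref{prop:iter} and the
self-intersection formula,
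\begin{equation}\label{eq:mu}
\mu=dH^m-\sum_{i=0}^mc_iH^{m-i},\qquad H\mu=c_{m+1},\qquad\mu H^m=2\delta.
\end{equation}
Here $\delta$ is an integer, because the involution of $X_2$ over $X_0$ is
generically free on each component. Since $X_3$ consists of six points,
Proposition~\ref{prop:iter} with $j=2$ gives
\begin{equation}\label{eq:3}
3=d\delta-\mu\cdot(c_m+c_{m-2}H^2+c_{m-4}H^4+\dotsb).
\end{equation}

We shall reduce this equation modulo $2$. For a bundle $\mathcal F$ of rank
$r$, the splitting principle gives
$\Sq c_r(\mathcal F)=c(\mathcal F)c_r(\mathcal F)$, where $\Sq$ is the total
Steenrod square. It also gives
\begin{equation}\label{eq:wu}
\Sq^2c_2=c_1c_2+c_3,\quad\Sq^4c_3=c_2c_3+c_1c_4+c_5,\quad
\Sq^2c_4=c_1c_4+c_5 .
\end{equation}
The odd squares vanish on polynomials in Chern classes. When $\Sq^i$ takes
values in the top degree, it is multiplication by the Wu class of $X$ in
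$H^i(X,\F_2)$; for $i=2$ this class is $c_1(\Tt_X)$.

\begin{lem}\label{lem:par}
\begin{enumerate}
\item If $d$ is odd, then $c_iH^{2m-i}$ is even for $1\le i\le m-1$.
\item If $m$ is odd, then $g$ is odd and $d$ is even.
\item Put $y=m+4-2g$. Then
$c_2c_{m+1}H^{m-3}\equiv\delta\bigl(\tfrac12y(3y-1)+g\bigr)\pmod2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Applying $\Sq$ to $c_c(\N)=dH^c$, we get $c(\N)H^c=(1+H)^cH^c$ modulo $2$.
After twisting, this becomes $c(\N(-1))H^c=H^c$.

(2) Here $c$ is even, so $\gamma$ and $g$ are odd by \eqref{eq:g3}. Then $d$
is even by (1).

(3) The bundle $\N(-1)\oplus\OO(1)^{\oplus(m-3)}$ is globally generated, so a
general section vanishes on a smooth surface $\Sigma$, of degree $2\delta$. In
$K$-theory,
\[
\Tt_\Sigma=(2m+5)\OO(1)-\OO-\N-\N(-1).
\]
Thus $c_1(\Tt_\Sigma)=yH$ and $p_2(\Tt_\Sigma)=(y-2g^2)H^2+4c_2$. Noether's
formula reads $12\chi(\OO_\Sigma)=(3y^2-y+2g^2)\delta-2\int_\Sigma c_2$, and
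we reduce it modulo $4$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:three}}]
We must exclude $m=3,5,6,7$ and $m\ge9$. Call a class \emph{standard} if
modulo $2$ it is a multiple of a power of $H$. By \eqref{eq:mu}, the
intersection number of $\mu$ with a standard class is even.

\emph{The cases $m=7$ and $m\ge9$.} Put $s=\lceil m/2\rceil$, so that
$m<2^{s-1}$. Write $\N(-1)=\sum a_j\OO(j)+\xi$ as in Lemma~\ref{lem:K}, and
work modulo torsion. For $s\le r\le m$, Newton's identities give
$c_r(\xi)=\pm p_r(\xi)/r$, with the additional term $c_s(\xi)^2/2$ if $r=2s$.
This term is even, since $c_s(\xi)$ is. The class $p_r(\xi)/r$ is divisible by
$2^{s-1-\sigma(r-1)}$, and $\sigma(r-1)\le s-2$. So $c_r(\xi)$ is even, and
$c_1,\dotsc,c_m$ are standard. By \eqref{eq:3}, $d$ and $\delta$ are odd.

By Lemma~\ref{lem:par}, $m$ is even, so $m=2s\ge10$, and $c_1,\dotsc,c_{m-1}$
are divisible by $2$. Since $\mu$ is standard and $\mu H^m$ is even, $\mu$ is
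divisible by $2$. By \eqref{eq:mu} so are $c_m$ and $c_{m+1}$. Then
\eqref{eq:newton} gives
\[
(H^2p_{m+1}-2Hp_{m+2}+p_{m+3})H^{m-3}\equiv(m+1)2\delta\equiv2\pmod4 .
\]
The left-hand side is additive in the bundle. The contribution of $\OO(j)$ is
$dj^{m+1}(j-1)^2$, which is divisible by $4$. So is the contribution of $\xi$,
because $\sigma(r)\le s-2$ for $2s+1\le r\le2s+3$ and $s\ge5$. This is a
contradiction.

In the remaining cases we compute in $H^*(X,\F_2)$.

\emph{The case $m=3$.} Here $g$ is odd, $d$ is even, and
$c_1(\Tt_X)=(7-g)H=0$. We have $\mu=Hc_2+c_3=\Sq^2c_2$. Hence $\Sq^2\mu=0$ and
$\mu^2=\Sq^2(c_2\mu)=0$. It follows that $\mu c_3=H\mu c_2=c_2c_4$. This is
zero by Lemma~\ref{lem:par}(3), as $y\equiv1\pmod4$. So the right-hand side of
\eqref{eq:3} is even, which is absurd.

\emph{The case $m=5$.} Again $g$ is odd and $d$ is even. The class $c_2$ is
standard by Barth--Larsen, and so are $c_3$ and $Hc_4+c_5$ by \eqref{eq:wu}.
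Thus $\mu=aH^5$ with $a\in\F_2$, and
\[
\mu c_5=H\mu c_4=c_4c_6=\Sq^8c_6=a\Sq^8H^6=aH^{10}=0.
\]
Once more the right-hand side of \eqref{eq:3} is even.

\emph{The case $m=6$.} By \eqref{eq:g3}, $\gamma$ is $11$ or $15$. So $g$ is
even and $c_1(\Tt_X)=H$. As before, $c_2$, $c_3$ and $c_5$ are standard.
Therefore
\[
Hc_4c_7=\Sq^2(c_4c_7)=c_5c_7=Hc_5\mu=0.
\]
From $H\mu=c_7$ we get $H(1+H)\Sq\mu=c(\N(-1))c_7$. This has two consequences.
First, $H^2\Sq^8\mu=Hc_4c_7=0$. Secondly, $H\Sq^2\mu=Hc_7$; applying $\Sq$ and
dividing by $1+H$, we find $H\Sq^8\Sq^2\mu=H\Sq^8c_7=Hc_4c_7=0$. The Wu class
in $H^4(X,\F_2)$ is a multiple of $H^2$, so the Adem relations give
\[
\mu^2=\Sq^{12}\mu=\Sq^4\Sq^8\mu+\Sq^2\Sq^8\Sq^2\mu=0.
\]
The bracket in \eqref{eq:3} differs from $\mu$ by a standard class. Hence
$\delta$ is odd. Since $y\equiv2\pmod4$, Lemma~\ref{lem:par}(3) says that
$c_2H^4\mu$ is odd. This is impossible, because $c_2$ is standard.
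\end{proof}

\begin{rmk}
If $h=1$, then $X$ is not linearly normal by Proposition~\ref{prop:norm}, so
it is a projected Severi variety \cite{Za}. If $h>1$ and $\dim X>4$, then
\eqref{eq:g3} shows that $X$ is a Fano variety, with $(\dim X,h,\gamma)$ equal
to $(8,2,10)$, $(8,7,11)$, $(16,3,18)$ or $(16,11,19)$. We do not know whether
any of these four cases occurs. In dimension four, the argument of
Subsection~\ref{ssec:pf} applies to a general $7\times7$ matrix on $\p^7$ and
gives a linearly normal example of degree $14$. We do not know whether there
are others.
\end{rmk}

\end{document}
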